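# Small-x evolution of DIS structure functions on a quantum computer at subpolynomial cost in the lattice volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a quantum algorithm for the structure functions $F_2$ and $F_L$ in the Color Glass Condensate effective theory. It includes transverse positions, exact $SU(N_c)$ color, the average over the target, and leading logarithmic JIMWLK evolution. On a two-dimensional lattice of $V$ sites, at fixed rapidity, it reaches accuracy $\varepsilon$ with $(V/\varepsilon)^{o(1)}$ qubits and $(V/\varepsilon)^{o(1)}/\varepsilon$ gates. Existing solvers store a Wilson line for every site. We instead store the worldlines in the photon wave function, and prove at finite $N_c$ that a subpolynomial number of them suffices. For a target given as a list of configurations, the gate count is optimal up to the subpolynomial factor.

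## I. Introduction

At small $x_{\rm Bj}$, deeply inelastic scattering (DIS) measures the propagation of a quark-antiquark dipole through the gluon field of a hadron [1]. In the Color Glass Condensate (CGC), this field is a random configuration of Wilson lines [2], and its energy dependence follows from the Balitsky-JIMWLK equations [3,4]. These equations do not close on the dipole at finite $N_c$. They are solved by Langevin simulation on a transverse lattice of $V$ sites, which stores $V$ matrices and takes of order $V\log V$ operations per step [5].

Mueller, Tarasov and Venugopalan proposed computing $F_2$ on a quantum computer in a basis of worldlines [6]. They gave a circuit for the two-qubit spin trace in the leading order dipole model, leaving positions, color and the target average to a classical computer. They also wrote the hadron tensor as an infinite sum over the number of worldlines. They did not bound the number needed for a given accuracy, which determines the cost of the method.

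Particle registers have since been developed for scalar field theory [7] and for a quark crossing a nucleus [8]. Three recent papers are closest to ours.

- Agrawal et al. [9] simulate the Lindblad form [10] of JIMWLK evolution. They use $SU(2)$, a radial lattice with one register per site, and a truncation whose convergence is checked numerically.
- Kou and Chen [11] encode large-$N_c$ dipole branching in a circuit, with an imposed cap on the multiplicity and without the scattering amplitude.
- Araz et al. [12] evolve the full color state of a soft-gluon jet shower. Their resources are expressed in terms of a given number of gluons.

None of these bounds the cost of computing an evolved structure function to a prescribed error.

We obtain such a bound here, in two transverse dimensions and for any fixed $N_c$, and find that it grows more slowly than any power of $V$. Moving the evolution into the projectile is a standard step [3,13], and we use known quantum subroutines. The new ingredient is a bound on every moment of the projectile's gluon number at finite $N_c$. Such moments have been studied at large $N_c$, where dipoles radiate independently [14]. Our proof needs no such independence.

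In Section II we express JIMWLK evolution in terms of eikonal worldlines. Section III defines the lattice structure functions and states the result. Section IV gives the algorithm for a fixed number of worldlines, and Section V bounds that number. Section VI collects the resources and proves a lower bound, and Section VII discusses scope and limitations. Appendix A contains the main estimate and Appendix B the circuits.

## II. Worldline representation of small-x evolution

We use a periodic $N\times N$ lattice of spacing $a_\perp$, where $N\ge4$ is a power of two and $V=N^2$. Distances $|x|$ are measured on the torus in lattice units. Each site carries a Wilson line $U_x\in SU(N_c)$. The generators satisfy ${\rm tr}\,t^at^b=\delta^{ab}/2$, and $d=N_c^2-1$. The letter $C$ denotes constants independent of $V$, the rapidity and the accuracy.

The real emission kernel $\mathcal K_i(x)$, $i=1,2$, may be any lattice version of $x_i/x^2$ with $\mathcal K_i(0)=0$ and

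$$
|\mathcal K_i(x)|\le\frac c{|x|},\qquad 
|\mathcal K_i(x)-\mathcal K_i(x')|\le\frac{c\,|x-x'|}{|x|^2}\quad\text{for }|x-x'|\le\frac{|x|}2 . \tag{1}
$$

We assume that it is computable in time polynomial in $\log V$ and the number of digits. An example is $\frac{\pi}{2N}\sin(2\pi x_i/N)/\sum_j\sin^2(\pi x_j/N)$. One may multiply it by any bounded factor whose gradient is $O(1/|x|)$, such as an infrared damping or the square root of a frozen running coupling. Eq. (1) implies

$$\lambda\equiv\max\Big\{1,\sum_{z,i}\mathcal K_i(z)^2\Big\}\le C\ln V .$$

Let $\tau=\alpha_sY/\pi^2$, where $Y=\ln(x_0/x_{\rm Bj})$. An observable $O[U]$ evolves into $e^{\tau\mathcal H}O$, with [4,5]

$$
\mathcal H=\frac12\sum_\xi Q_\xi^2,\qquad 
Q_\xi U_x=i\mathcal K_i(x-z)\big(U_xt^a-U_zt^aU_z^\dagger U_x\big). \tag{2}
$$

Here $\xi=(z,i,a)$, and each $Q_\xi$ is a first order differential operator. Since $\mathcal H$ generates a diffusion on $SU(N_c)^V$, the operator $e^{\tau\mathcal H}$ does not increase $\sup_U|O[U]|$.

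An eikonal worldline is specified by its transverse position and color. Consider $n_0$ initial partons and $n$ emitted gluons. The gluons also carry a polarization and are labeled in order of emission. Parton $p$ has position $\hat x_p$ and color generator $T^a_p$. This is $t^a$, $-t^{a*}$, or the adjoint matrix defined by $[t^c,t^a]=t^b(T^c)_{ba}$, and in each case $\|T_p^a\|\le1$. The color charge density is

$$
\rho^a(x)=\sum_p\delta_{x,\hat x_p}T_p^a,\qquad \rho(f)=\sum_xf^a(x)\rho^a(x), \tag{3}
$$

where $f=f^at^a$. It obeys $[\rho(f),\rho(g)]=\rho([f,g])$. The emission operator $J$ and the emission rate $R$ are

$$
b_\xi=\sum_x\mathcal K_i(x-z)\rho^a(x),\qquad J\psi=\sum_\xi b_\xi\psi\otimes|\xi\rangle,\qquad R=J^\dagger J=\sum_\xi b_\xi^2 . \tag{4}
$$

Starting from a normalized state with no emitted gluons, the $n$-gluon density matrices are defined recursively by

$$
\partial_\tau\sigma_n=J\sigma_{n-1}J^\dagger-\tfrac12\{R,\sigma_n\},\qquad \sigma_{-1}=0. \tag{5}
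$$

Each $\sigma_n$ is a finite positive semidefinite matrix. We write $\langle X\rangle_\tau=\sum_n{\rm tr}\,\sigma_n(\tau)X$ and $\mathcal LX=J^\dagger XJ-\frac12\{R,X\}$.

The unitary scattering operator $S[U]$ rotates each parton by the Wilson line at its position, in its own representation. Define the adjoint line by $U_zt^aU_z^\dagger=t^b\tilde U_z^{ba}$. Then Eq. (2) gives

$$Q_{zia}S=i\big(Sb_{zia}-\tilde U_z^{ba}b_{zib}S\big).$$

Because $\mathcal K_i(0)=0$, the operator $Q_{zia}$ does not act on $\tilde U_z$. Applying it a second time and using the orthogonality of $\tilde U_z$, we obtain the Balitsky hierarchy,

$$
\mathcal HS=\sum_{z,i,a,b}\tilde U_z^{ba}\,b_{zib}Sb_{zia}-\tfrac12\{R,S\}=\mathcal LS . \tag{6}
$$

Now let $O[U]={\rm tr}\,\sigma_0(0)S[U]$, and keep at most $M$ gluons by setting $O_M=\sum_{n\le M}{\rm tr}\,\sigma_nS$. Eqs. (5) and (6) imply

$$\partial_\tau O_M=\mathcal HO_M-{\rm tr}(J\sigma_MJ^\dagger S).$$

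The last term has modulus at most ${\rm tr}\,R\sigma_M$, the probability flux out of the retained sectors. Duhamel's formula and the contraction property of $e^{\tau\mathcal H}$ therefore give

$$
\big|e^{\tau\mathcal H}O-O_M(\tau)\big|\le p_M\equiv1-\sum_{n\le M}{\rm tr}\,\sigma_n(\tau) \tag{7}
$$

for every target configuration, however dense.

## III. DIS in the Regge limit

A color singlet $q\bar q$ pair at $(x,y)$ has $O=D_{xy}={\rm tr}(U_xU_y^\dagger)/N_c$. The dipole formula [1] on the lattice reads

$$
F_{T,L}=\frac{F_0}V\sum_{x\ne y}\int_0^1d\zeta\;\omega_{T,L}(x-y,\zeta)\Big(1-{\rm Re}\,\mathbb E\,e^{\tau\mathcal H}D_{xy}\Big), \tag{8}
$$

with $F_2=F_T+F_L$. Here $\mathbb E$ is the average over the target at $Y=0$, and

$$F_0=\frac{N_cQ^2Va_\perp^2}{4\pi^4}\sum_fe_f^2$$

is the natural scale of the structure functions. After the spin trace, the photon wave functions give

$$
\begin{aligned}
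|r|^2\omega_T&=\sum_f\hat e_f\Big\{[\zeta^2+(1-\zeta)^2]\,u_f^2K_1^2(u_f)+\frac{m_f^2}{\bar Q_f^2}\,u_f^2K_0^2(u_f)\Big\},\\
|r|^2\omega_L&=\sum_f\hat e_f\,4\zeta(1-\zeta)\Big(1-\frac{m_f^2}{\bar Q_f^2}\Big)u_f^2K_0^2(u_f).
\end{aligned} \tag{9}
$$

We have set $\hat e_f=e_f^2/\sum_{f'} e_{f'}^2$, $\bar Q_f^2=\zeta(1-\zeta)Q^2+m_f^2$ and $u_f=\bar Q_fa_\perp|r|$. Since $uK_0(u)\le uK_1(u)\le1$, we have $\omega_T+\omega_L\le3/|r|^2$.

We consider two kinds of target.

1. A *tabulated target* is an arbitrary list of equally weighted configurations, of length at most polynomial in $V/\varepsilon$. An oracle returns the entries of $U_x$ for a requested site and configuration.

2. The *McLerran-Venugopalan (MV) target* [2] needs no oracle. Its Wilson lines solve the Stratonovich equation $dU_x=i\sum_z\Gamma(x-z)t^aU_x\circ dB_z^a$ over a unit interval, starting from $U_x=1$. The $B^a_z$ are independent Brownian motions, and

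$$
\Gamma(x)=\frac1V\sum_ke^{ik\cdot x}\,\tilde\Gamma(k),\qquad \tilde\Gamma(k)=\frac{g^2\mu\,a_\perp}{\sum_i4\sin^2(k_i/2)+m_g^2a_\perp^2}. \tag{10}
$$

In the second case we hold $\nu=g^2\mu/m_g$ fixed and assume $m_gNa_\perp\ge1$.

**Main result.** *Let $0<\varepsilon<1/2$ and $\ell=\ln(V/\varepsilon)$. For either target, a quantum circuit returns $F_2$ or $F_L$ to within $\varepsilon F_0$, with probability at least $2/3$. It uses at most $\mathcal W$ qubits and at most $\mathcal W/\varepsilon$ gates and oracle calls, where*

$$
\mathcal W=\ell^{\,C}\exp\Big[C\big(\tau^{1/3}\ell^{2/3}+\tau\big)\Big]. \tag{11}
$$

*The constant $C$ depends only on $N_c$, the number of flavors, $\nu$, and the constants in our assumptions on the kernel.*

Thus $\mathcal W=(V/\varepsilon)^{o(1)}$ at fixed rapidity, and more generally whenever $\tau=o(\ell)$. Sections IV to VI derive this result.

## IV. Worldline algorithm for the structure functions

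We use two published subroutines. A unitary *block-encodes* $J/\alpha$ if it reduces to $J/\alpha$ when its ancillas are prepared in and projected on $|0\rangle$.

*Lindblad simulation* [15]. Given such a unitary, evolution for time $t$ with the jump operator $J$ can be implemented to diamond-norm error $\delta$. This takes $O(T\,{\rm polylog}(T/\delta))$ controlled calls to the unitary and its inverse, where $T=2+t\alpha^2$. The number of further gates per call is polynomial in $\log(T/\delta)$ and at most linear in the number of ancillas. Keeping all ancillas makes the circuit unitary.

*Amplitude estimation* [16]. Suppose a unitary circuit sets a given qubit with probability $P$. Then $O(1/\delta)$ uses of the circuit and its inverse determine $P$ to within $\delta$, with probability at least $8/\pi^2$.

Let $n_s$ be the smallest power of two with $n_s\ge\log_2N$, and put $\delta=\varepsilon/(300n_s)$. Below, $\tilde O$ omits powers of $\ell$, $\ln M$ and $\ln(2+\tau)$. One run has three steps.

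**1. Prepare the dipole.** Choose $x$ uniformly, and choose $\zeta$ uniformly from a fine grid. The loading circuit of Appendix B produces the separation $r$ with probability $\omega(r,\zeta)/(48n_s)$, and otherwise rejects the run. Here $\omega$ is $\omega_L$ or $\omega_T+\omega_L$. Place a color singlet pair at $x$ and $x-r$. These positions never change, so they act as classical labels.

**2. Evolve in rapidity.** Simulate Eq. (5) with $M+1$ gluon registers, switching off emission at $n=M+1$. The sectors $n\le M$ are unaffected by this truncation. Reject the run if $n=M+1$. Appendix B block-encodes the truncated $J$ with $\alpha=O(M\sqrt{\ln V})$ and $\tilde O(M)$ gates, so this step costs $\tilde O((1+\tau)M^3)$.

**3. Scatter.** For a tabulated target, choose a configuration uniformly and perform a Hadamard test of $S[U]$. This needs $O(M)$ oracle calls. Declare success on the outcome whose probability is $(1-{\rm Re}\,S)/2$.

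For the MV target, the Gaussian average exponentiates (see, e.g., [17]):

$$
\mathbb E\,S[U]=e^{-R_\Gamma/2},\qquad R_\Gamma=\sum_{z,a}\Big(\sum_x\Gamma(x-z)\rho^a(x)\Big)^2. \tag{12}
$$

This follows by converting the stochastic equation for $S$ to Itô form. The expectation of $e^{-R_\Gamma/2}$ is the probability of no emission during a time $1/2$, when $\Gamma$ replaces $\mathcal K$ in Eq. (4). We therefore run the Lindblad simulation once more with this kernel, at cost $\tilde O(M^3)$. Declare success if an emission occurs and an independent fair coin shows heads.

For either target, a given dipole succeeds with probability $\frac12(1-p_M-{\rm Re}\,\mathbb E\,O_M)$. By Eq. (7), this is within $p_M$ of $\frac12(1-{\rm Re}\,\mathbb E\,e^{\tau\mathcal H}D_{xy})$. Choose $M$ so that $p_M\le\delta$ for all dipoles. The grid in $\zeta$, the Lindblad simulation and the finite precision of the gates can be held to a combined error $\delta$, at only logarithmic cost. The success probability $P$ then satisfies

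$$
\Big|P-\frac{F}{96\,n_sF_0}\Big|\le2\delta . \tag{13}
$$

Amplitude estimation to accuracy $\delta$ gives $F$ to within $288\,n_s\delta F_0<\varepsilon F_0$. The number of qubits is bounded by the size of one run, so the algorithm uses

$$
\tilde O\big((1+\tau)M^3\big)\ \text{qubits},\qquad \tilde O\big((1+\tau)M^3/\varepsilon\big)\ \text{gates}. \tag{14}
$$

## V. Bounding the number of worldlines

It remains to determine $M$. The elementary estimate $R=O(n^2\ln V)$ is of no help, because a birth process with a quadratic rate reaches infinity in finite time. We will show instead that $\langle1\rangle_\tau=1$ and that, for every integer $k\ge1$ and every $0<\gamma\le1/2$,

$$
\langle n^k\rangle_\tau^{1/k}\le C\,n_0^2\,k^6(1+\tau)^3\lambda^3\;V^{3\gamma}\,e^{Ck\tau/\gamma}. \tag{15}
$$

The initial state of the $n_0$ partons is arbitrary, and $C$ depends only on $N_c$ and $c$.

### A. Closed equations for products of charges

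Let $A^af=i[t^a,f]$. This is a real antisymmetric color matrix of norm at most one. Define

$$
(D_\xi f)(x)=\mathcal K_i(x-z)\,A^a\big[f(x)-f(z)\big]. \tag{16}
$$

After an emission, $\rho(f)$ becomes $\rho(f)\otimes1+1\otimes\theta(f)$. The operator $\theta(f)$ acts as $f^c(z)T^c$ on a new gluon at $z$. Hence

$$
[\rho(f),J]=i\sum_\xi\rho(D_\xi f)\otimes|\xi\rangle,\qquad 
[J^\dagger,\rho(f)]=-i\sum_\xi\rho(D_\xi f)\otimes\langle\xi| . \tag{17}
$$

The term $f(x)$ in Eq. (16) comes from $[\rho(f),b_\xi]$, and the term $f(z)$ from $\theta(f)$. Using $\mathcal LX=\frac12(J^\dagger[X,J]+[J^\dagger,X]J)$ and $(D_\xi f)(z)=0$, we find

$$\mathcal L\rho(f)=\frac i2\sum_\xi[b_\xi,\rho(D_\xi f)]=\frac12\sum_\xi\rho(D_\xi^2f).$$

For products we use Lindblad's identity [18],

$$\mathcal L(XX')=(\mathcal LX)X'+X\,\mathcal LX'+[J^\dagger,X][X',J].$$

Writing $\rho_j=\rho(f_j)$ and iterating gives

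$$
\mathcal L(\rho_1\cdots\rho_m)=\sum_j\rho_1\cdots(\mathcal L\rho_j)\cdots\rho_m
+\sum_{j<l}\rho_1\cdots[J^\dagger,\rho_j]\,\rho_{j+1}\cdots\rho_{l-1}\,[\rho_l,J]\cdots\rho_m . \tag{18}
$$

The factors between the two commutators act after the emission, so each is a sum of $\rho$ and $\theta$. Let $I$ be the set of these factors for which we pick $\theta$. The corresponding term is

$$
\sum_{z,i,a,b}\Big[\prod_{s\in I}f_s^c(z)T^c\Big]_{ab}\times\Big(\rho_1\cdots\rho_m\ \text{with}\ f_j\to D_{zia}f_j,\ f_l\to D_{zib}f_l,\ \text{and the factors in }I\text{ deleted}\Big). \tag{19}
$$

For a color tensor $G^{a_1\dots a_m}(x_1,\dots,x_m)$, let $\rho^m(G)$ be its contraction with the ordered product $\rho^{a_1}(x_1)\cdots\rho^{a_m}(x_m)$. Eqs. (18) and (19) become

$$
\mathcal L\rho^m(G)=\rho^m(B_mG)+\sum_{q=1}^{m-2}\rho^{m-q}(\Theta_{m,q}G),\qquad 
B_m=\frac12\sum_\xi\Big(\sum_{j=1}^mD_\xi^{(j)}\Big)^2 . \tag{20}
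$$

Here $D_\xi^{(j)}$ acts on the $j$th argument, and $\Theta_{m,q}$ collects the terms with $|I|=q$. The operator $B_m$ is the lattice kernel for $m$ reggeized gluons, and the triangular structure is familiar from reggeon calculus [19]. The important point is that the degree in $\rho$ never increases.

We must check that no probability escapes to $n=\infty$. For any polynomial $X$ in the charges,

$$
\partial_\tau\sum_{n\le M}{\rm tr}\,\sigma_nX=\sum_{n\le M}{\rm tr}\,\sigma_n\mathcal LX-{\rm tr}\,\sigma_MJ^\dagger XJ. \tag{21}
$$

The operator $\mathcal C=1+\sum_{x,a}\rho^a(x)^2$ commutes with every $\rho^a(x)$, and $\|\rho^a(x)\,\mathcal C^{-1/2}\|\le1$. The expectation of any polynomial of degree at most $2k$ is therefore bounded by a multiple of that of $\mathcal C^k$. The multiple may depend on $V$ but not on $n$.

Take $X=\mathcal C^k$ in Eq. (21). The boundary term is then nonpositive, and $\mathcal L\mathcal C^k$ has degree at most $2k$. Grönwall's inequality shows that every $\langle\mathcal C^k\rangle_\tau$ is bounded on finite intervals.

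For general $X$, the operator $J^\dagger XJ=\mathcal LX+\frac12\{R,X\}$ is again a polynomial. The time integral of the boundary term is thus bounded by the $M$th term of a convergent series, and it vanishes as $M\to\infty$. Hence $\langle X\rangle_\tau=\langle X\rangle_0+\int_0^\tau\langle\mathcal LX\rangle_s\,ds$. In particular $\langle1\rangle_\tau=1$, so $p_M$ is the probability that $n>M$.

### B. Growth of the charge correlators

Set $w(r)=(r/N)^\gamma$. We call the maps

$$
\phi_xf=f(x),\qquad \phi_{xy}f=\frac{f(x)-f(y)}{w(|x-y|)}\quad(x\ne y) \tag{22}
$$

*probes*. They act on positions only. Define the Hölder norm

$$\|G\|=\max|(\phi_1\otimes\cdots\otimes\phi_m)G|,$$

where the maximum runs over all choices of $m$ probes and $|\cdot|$ is the Euclidean norm in color. The *weight* of a linear combination of probes is the sum of the norms of its coefficients. Every probe is a combination of point evaluations of weight at most $2N^\gamma$.

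Appendix A proves the central estimate,

$$
\|e^{\tau B_m}G\|\le e^{\kappa m^2\tau}\|G\|,\qquad\kappa=C/\gamma . \tag{23}
$$

The rate $\kappa$ is independent of $V$. For the terms that lower the degree, a cruder bound suffices:

$$
\|\Theta_{m,q}G\|\le16\,(md)^{q+2}\,\lambda\,V^{\gamma}\,\|G\|. \tag{24}
$$

To see this, apply a product of probes to one term of Eq. (19).

- The probes on the spectator arguments pass through to $G$, and the arguments in $I$ are evaluated at $z$.
- The probes on arguments $j$ and $l$ expand into point evaluations with total weight at most $4N^{2\gamma}=4V^\gamma$.
- The two differences in Eq. (16) contribute a factor 4.
- The sum over $z$ and $i$ of the two kernels is at most $\lambda$, by the Cauchy-Schwarz inequality.
- The color sums have $d^{q+2}$ terms of norm at most one, and there are at most $m^{q+2}$ choices of $(j,I,l)$.

Let $\mathcal M_m(s)=\sup_{\|G\|\le1}|\langle\rho^m(G)\rangle_s|$. Expanding in the initial partons gives $\mathcal M_m(0)\le(n_0d)^m$. Duhamel's formula for Eq. (20), with Eqs. (23) and (24), yields

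$$
\mathcal M_m(s)\le e^{\kappa m^2s}(n_0d)^m+16\lambda V^\gamma\sum_{q=1}^{m-2}(md)^{q+2}\int_0^sds'\,e^{\kappa m^2(s-s')}\mathcal M_{m-q}(s'). \tag{25}
$$

Put $Z=64\,n_0(2kd)^3(1+\tau)\lambda V^\gamma$. We claim that $\mathcal M_m(s)\le Z^me^{\kappa m^2s}$ for $m\le2k$ and $s\le\tau$. Assume this for all lower degrees. The right side of Eq. (25), divided by $Z^me^{\kappa m^2s}$, is then at most

$$
\Big(\frac{n_0d}Z\Big)^m+16\tau\lambda V^\gamma(md)^2\sum_{q\ge1}\Big(\frac{md}Z\Big)^q\le\frac12+\frac12 ,
$$

which proves the claim by induction.

### C. From charges to gluon number

The $k$th power of the rate is $R^k=\rho^{2k}(G_R^{\otimes k})$, where

$$G_R^{ab}(x,y)=\delta^{ab}\sum_{z,i}\mathcal K_i(x-z)\mathcal K_i(y-z).$$

Since $\|G_R^{\otimes k}\|\le(4\sqrt d\,\lambda V^\gamma)^k$, we obtain

$$
\langle R^k\rangle_s^{1/k}\le4\sqrt d\,\lambda V^\gamma Z^2e^{4\kappa ks}. \tag{26}
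$$

Now let $y_k=\sum_{n\le M}(n+k)^k\,{\rm tr}\,\sigma_n$. We have

$$(n+k+1)^k-(n+k)^k\le k(n+k+1)^{k-1}\le ek(n+k)^{k-1}.$$

The operators $n$ and $R$ commute, so Hölder's inequality applies to their joint distribution. Eq. (5) then gives

$$
\partial_sy_k\le ek\sum_{n\le M}(n+k)^{k-1}{\rm tr}\,R\sigma_n\le ek\,y_k^{1-1/k}\langle R^k\rangle_s^{1/k}.
$$

Integrating and letting $M\to\infty$, we find

$$\langle(n+k)^k\rangle_\tau^{1/k}\le k+e\int_0^\tau\langle R^k\rangle_s^{1/k}ds .$$

Together with Eq. (26), this proves Eq. (15).

## VI. Resources and optimality

By Markov's inequality, $p_M\le\delta$ once $M$ exceeds $\delta^{-1/k}$ times the right side of Eq. (15). Choose

$$
\gamma=\frac1k,\qquad k=1+\Big\lceil\Big(\frac{\ell}{\tau+\ell^{-2}}\Big)^{1/3}\Big\rceil ,
$$

so that $2\le k\le\ell+2$. Since $\ln(V/\delta)=O(\ell)$, we can take

$$
\ln M=O\big(\ell/k+k^2\tau+\ln\ell\big)=O\big(\tau^{1/3}\ell^{2/3}+\tau+\ln\ell\big). \tag{27}
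$$

Substituting into Eq. (14) gives Eq. (11), which completes the derivation of the main result.

At fixed $\varepsilon$ one can do better, by taking $k=1$ and optimizing $\gamma$. This gives $\ln M=O(\sqrt{\tau\ln V}+\tau+\ln\ln V)$, the familiar form of the double logarithmic gluon multiplicity. The higher moments serve to keep $M$ subpolynomial in $1/\varepsilon$ as well.

The remaining factor $1/\varepsilon$ in the gate count cannot be removed for tabulated targets, at any rapidity. Let $F_\infty$ be the black disk value of $F_2$, obtained by dropping the Wilson lines in Eq. (8). For $Qa_\perp\le1$ and $m_fa_\perp\le1$, the nearest neighbor terms alone give $F_\infty\ge F_0/C$.

The flow of each $Q_\xi$ multiplies the Wilson lines on the left and right at fixed $U_z$, so it preserves the Haar measure. The Haar average of $e^{\tau\mathcal H}D_{xy}$ therefore equals that of $D_{xy}$, which vanishes for $x\ne y$. It follows that some configuration $U_*$ has an evolved structure function $F_*\ge F_\infty$. The configuration $U=1$ is a fixed point of the evolution and has $F_2=0$.

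A list containing a fraction $\vartheta$ of copies of $U_*$, with all other entries equal to $1$, has $F_2=\vartheta F_*$. Computing $F_2$ to within $\varepsilon F_0$ thus estimates the mean of a bit string to within $C\varepsilon$. For strings of length of order $\varepsilon^{-2}$, this requires $\Omega(1/\varepsilon)$ quantum queries and $\Omega(1/\varepsilon^2)$ classical randomized queries [20].

Our gate count is therefore optimal up to the factor $\mathcal W$. At fixed $\tau$, and for $V$ polynomial in $1/\varepsilon$, it is $\varepsilon^{-1-o(1)}$, a nearly quadratic improvement on every classical algorithm with the same access to the target. Applying amplitude estimation to the Langevin method [5,16] would also reduce the number of samples. Each sample would, however, still need at least $V$ qubits and $V$ gates, as does an encoding with one register per site [9].

## VII. Outlook: scope and limitations

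Eqs. (7) and (15) hold for any initial projectile. The same algorithm therefore computes correlators of $n_0$ Wilson lines between normalized color states, with an extra cost polynomial in $n_0$. Off-diagonal matrix elements follow from the polarization identity. This includes the quadrupoles that enter dijet production and the dipole products that enter diffraction.

Our result concerns leading logarithmic JIMWLK evolution on a lattice. It does not control the nonperturbative worldline sum proposed for full QCD in [6], and we have not estimated lattice artifacts. If these vanish as powers of the spacing and the inverse box size, then $V$ polynomial in $1/\varepsilon$ suffices, and the continuum cost at fixed rapidity is also $\varepsilon^{-1-o(1)}$.

The bounds are asymptotic and assume fault-tolerant gates. We have not optimized the constants, and we claim no advantage at the lattice sizes now in use. The cost grows exponentially with rapidity, and Eq. (11) guarantees no gain over field-based methods once $\tau$ is comparable to $\ln V$. Finally, the improvement in $V$ is over known algorithms. Whether a classical method can achieve subpolynomial cost in $V$ at finite $N_c$ remains open.

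## Appendix A: Hölder estimate for the $m$-gluon kernel

We prove Eq. (23). A direct estimate of $B_m$ produces a factor $\ln V$ in the exponent. This logarithm comes from distant gluons, which rotate the color at two nearby points by almost the same amount. We separate this rotation, which cannot increase the norm, from the remainder.

For the probe $\phi=\phi_{xy}$, let $r=|x-y|$. For $\phi=\phi_x$, set $y=x$ and $r=N$. Define

$$
h_r(s)=\frac1s\min\Big\{\Big(\frac sr\Big)^\gamma,\Big(\frac rs\Big)^{1-\gamma}\Big\},
$$

$$
\eta_\phi(z)=h_r(|z-x|)+h_r(|z-y|),\qquad v_\phi(z)=\frac1{|z-x|}+\frac1{|z-y|}.
$$

Terms with a vanishing distance are omitted throughout. Note that $h_r$ is decreasing and that $\eta_\phi\le v_\phi$.

We first show that, for $q=1,2$ and with no sum over $a$,

$$
\phi D_\xi^q=(A^a)^q\,(u^q\phi+E_q). \tag{A1}
$$

Here $u$ is a real number with $|u|\le Cv_\phi(z)$, and $E_q$ is a combination of probes of weight at most $C\eta_\phi(z)v_\phi(z)^{q-1}$. Both depend on $\phi$, $z$ and $i$.

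Abbreviate $\mathcal K_x=\mathcal K_i(x-z)$. Since $(D_\xi f)(z)=0$, we have

$$(D_\xi^qf)(x)=(A^a)^q\,\mathcal K_x^q\,[f(x)-f(z)].$$

There are three cases.

*(i) $\phi=\phi_x$.* Take $u=0$ and $E_q=\mathcal K_x^q\,w(|x-z|)\,\phi_{xz}$. The weight bound follows from Eq. (1) and $|x-z|\le N$.

*(ii) $\phi=\phi_{xy}$ and $|z-x|\le2r$.* Take $u=0$ and

$$
E_q=\mathcal K_x^q\,\frac{w(|x-z|)}{w(r)}\,\phi_{xz}-\mathcal K_y^q\,\frac{w(|y-z|)}{w(r)}\,\phi_{yz}.
$$

Both distances are at most $3r$, and $s^{-1}(s/r)^\gamma\le3h_r(s)$ for $s\le3r$. This gives the weight bound.

*(iii) $\phi=\phi_{xy}$ and $s=|z-x|>2r$.* Take $u=\mathcal K_x$ and

$$
E_q=(\mathcal K_x^q-\mathcal K_y^q)\,\frac{w(|y-z|)}{w(r)}\,\phi_{yz}.
$$

By Eq. (1) and $|y-z|\le3s/2$, the weight of $E_1$ is at most $c(r/s^2)(3s/2r)^\gamma\le2c\,h_r(s)$. The weight of $E_2$ has the additional factor $|\mathcal K_x+\mathcal K_y|\le cv_\phi(z)$. This proves Eq. (A1).

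Next we show that, for any two probes,

$$
\sum_z\eta_\phi(z)\,v_{\phi'}(z)\le C/\gamma . \tag{A2}
$$

Monotonicity gives $h_r(s)/s'\le h_r(s)/s+h_r(s')/s'$. The sum is therefore at most $8\sum_{z\ne0}h_r(|z|)/|z|$, wherever the probes are located. A shell $2^j\le|z|<2^{j+1}$ contains $O(4^j)$ sites, so this is bounded by

$$
C\sum_{j\in\mathbb Z}\min\big\{(2^j/r)^\gamma,(r/2^j)^{1-\gamma}\big\}\le C\Big(\frac1\gamma+\frac1{1-\gamma}\Big).
$$

Since $\gamma\le1/2$, Eq. (A2) follows.

Now let $\Phi=\phi_1\otimes\cdots\otimes\phi_m$. Inserting Eq. (A1) into the definition of $B_m$ gives

$$
\Phi B_m=\mathcal A_\Phi\Phi+\mathcal E_\Phi,\qquad \mathcal A_\Phi=\frac12\sum_{z,i,a}\Big(\sum_ju_j(z,i)\,A_j^a\Big)^2 . \tag{A3}
$$

The remainder $\mathcal E_\Phi$ is a combination of products of probes with color matrices as coefficients. The terms in which both factors of $D_\xi$ act on argument $j$ have weight at most $C\sum_z\eta_jv_j$. The terms acting on a pair $j<l$ have weight at most $C\sum_z(v_j\eta_l+\eta_jv_l+\eta_j\eta_l)$. By Eq. (A2), the total weight is at most $\kappa m^2$, with $\kappa=C/\gamma$.

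The color matrix $\mathcal A_\Phi$ is a sum of squares of real antisymmetric matrices. It is therefore negative semidefinite, and $e^{s\mathcal A_\Phi}$ is a contraction. For $G(\tau)=e^{\tau B_m}G$, Eq. (A3) implies

$$
|\Phi G(\tau)|\le|\Phi G|+\kappa m^2\int_0^\tau\|G(s)\|\,ds .
$$

Maximizing over $\Phi$ and applying Grönwall's inequality gives Eq. (23).

## Appendix B: Quantum circuits

The circuits below use the standard techniques of nested boxes and linear combinations of unitaries [21].

**Loading a profile.** Let $g$ be a computable real function on the lattice with $|g(r)|\le g_0/\max(1,|r|)$. Assign to $r$ the shell index $j(r)=\lfloor\log_2\max(1,|r_1|,|r_2|)\rfloor$.

1. Prepare a uniform superposition over $n_s$ values of $j$. Raise a failure flag if $j\ge\log_2N$.
2. Prepare a uniform superposition over the $4^{j+2}$ integer points $r\in[-2^{j+1},2^{j+1})^2$. Raise a flag unless $r\in(-N/2,N/2]^2$ and $j(r)=j$.
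3. Rotate an ancilla so that its $|0\rangle$ amplitude is $2^jg(r)/g_0$, which has modulus at most one.
4. On the unflagged branch, $j$ and all auxiliary bits are functions of $r$ modulo $N$. Erase them.

The component with all ancillas in $|0\rangle$ is

$$
\frac1{4g_0\sqrt{n_s}}\sum_rg(r)|r\rangle . \tag{B1}
$$

The cost is polynomial in $\log V$ and the number of digits.

**The dipole.** Use Eq. (B1) with $g=\sqrt\omega$, $g(0)=0$ and $g_0=\sqrt3$. This gives the probability $\omega/(48n_s)$ used in Section IV. The functions $uK_{0,1}(u)$ can be evaluated in time polynomial in the number of digits, by their series for moderate $u$ and their limits for extreme $u$. They have bounded variation on $(0,\infty)$, and $u_f$ is monotone on each half of the interval $0\le\zeta\le1$. Hence $|r|^2\omega$ has uniformly bounded variation in $\zeta$, and a grid of $O(1/\delta)$ points suffices. This grid needs $O(\ln(1/\delta))$ qubits.

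**Emission.** The state consists of a counter $n$, the quark and antiquark registers, and $M+1$ gluon registers that are blank until used. Let $P_0$ be the smallest power of two with $P_0\ge M+2$.

1. Apply Hadamard gates to an emitter label $p\in\{1,\dots,P_0\}$. Raise a flag if $p>n+2$, if $n>M$, or if gluon register $n+1$ is not blank.
2. In that register, prepare a uniform superposition over $(i,a)$ and load $\mathcal K_i(r)$ using Eq. (B1), with $g_0=c$.
3. Replace $r$ by $z=x_p-r$.
4. Apply $T_p^a$ through a unitary dilation of fixed dimension.
5. Apply the Hadamard gates to $p$ again, and increment $n$.

Projecting the ancillas on $|0\rangle$ sums coherently over emitters. On properly encoded states, the result is the truncated $J$ of Eq. (4) divided by

$$
\alpha=4cP_0\sqrt{2d\,n_s}=O(M\sqrt{\ln V}).
$$

The flag on non-blank registers ensures that $J^\dagger J$ also preserves the encoded subspace. Addressing registers $p$ and $n+1$ by controlled swaps takes $\tilde O(M)$ gates, and no quantum random access memory is needed.

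**The MV target.** Write $k=2\pi\mathsf n/N$, with $\mathsf n\in(-N/2,N/2]^2$. Then $\sum_i4\sin^2(k_i/2)\ge16|\mathsf n|^2/N^2$. Together with $m_gNa_\perp\ge1$, this gives

$$\frac{\tilde\Gamma(k)}N\le\frac{\nu}{\max(1,|\mathsf n|)} .$$

Loading $\tilde\Gamma/N$ by Eq. (B1) and applying the quantum Fourier transform prepares $\sum_r\Gamma(r)|r\rangle/(4\nu\sqrt{n_s})$.

We use this state in the emission circuit, with no polarization index. The gluon is written into one spare register, and a marker qubit is set in place of incrementing $n$. Emission is disabled once the marker is set. Evolution for time $1/2$ leaves the marker unset with probability $\sum_{n\le M}{\rm tr}\,\sigma_ne^{-R_\Gamma/2}$ on the retained sectors, as Eq. (12) requires.

**The tabulated target.** For each occupied register, query $U$ at the stored position. Apply $U$, $U^*$ or $\tilde U$ to the color, controlled on the qubit of the Hadamard test, and then undo the query. These matrices have fixed dimension, so each can be decomposed into rotations by reversible arithmetic, at a cost polynomial in the number of digits.
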